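\documentclass[11pt,twoside]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rf}{\mathfrak{r}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\title{Exhaustion functions and Laplacian cut-offs on manifolds via a cubic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bianchi and Setti on exhaustion functions with controlled gradient and Laplacian, for complete manifolds whose Ricci curvature has a power-type lower bound. The exhaustion function solves a semilinear equation with a cubic nonlinearity, and its growth, gradient and Laplacian are all estimated by a single application of the maximum principle. No volume estimate, Cheng--Yau estimate or covering argument is needed, and the constants depend only on the dimension and on the curvature bound. The same estimate gives Laplacian cut-offs between concentric balls with any ratio of radii.
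\end{abstract}

\section*{Introduction.}
To localize a second order equation on a noncompact space one needs cut-off functions with small gradient and small Laplacian. On $\R^d$ they are obtained by composing $|x|$ with a function of one variable. On a complete manifold the distance $r$ from a point $o$ cannot be used in this way: it need not be smooth, and a lower Ricci bound controls $\Delta r$ only from above. One therefore looks for a smooth proper function, of known growth, whose Laplacian is controlled from both sides.

When the Ricci curvature is bounded below by a constant, such a function was found by Schoen and Yau \cite[Chapter I, Theorem 4.2]{SY}. Bianchi and Setti \cite[Theorem 2.1]{BS} extended the result to the bound
\[
\Ric\geq -(d-1)\kappa^2(1+r^2)^{-\alpha/2},\qquad \alpha\in[-2,2],
\]
and applied it to Schr\"odinger operators and to nonlinear diffusion. In both proofs the function is $-\log\omega$, where $\omega$ is a positive solution of a linear equation $\Delta\omega=V\omega$ outside a ball. Its derivatives are controlled by a gradient estimate of Cheng--Yau type \cite{CY}, which in \cite{BS} has first to be extended to variable $V$. Its growth requires a weighted $L^2$ estimate for $\omega$, a Harnack inequality, and a lower bound for the volume of remote balls. The last of these is obtained in \cite{BS} from an ODE analysis that splits into three cases.

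The same scheme is followed by Impera, Rimoldi and Veronelli \cite[Section 3.2]{IRV} for more general growing bounds, and by He \cite[Section 2]{He}, who glues together Schoen--Yau functions at different scales. Under a constant lower bound there are also the cut-offs of Cheeger and Colding \cite[Theorem 6.33]{CC} (see also \cite{Gu}), which rest on two barrier arguments and the Cheng--Yau estimate, and their heat flow counterparts \cite[Section 3.1]{MN}. To reach a variable bound from these one must, in addition, patch the local constructions together.

The purpose of this paper is to prove the Bianchi--Setti theorem without any of these tools. We take a smooth function $f$ with the desired growth and gradient, but with no control on $\Delta f$, and a length scale $\ell$ comparable to $(1+r)^{\alpha/2}$, and we solve
\[
\ell^2\Delta u=(u-f)^3 .
\]
For this equation a bound on $u-f$ gives both the growth of $u$ and the two-sided bound on $\Delta u$. Moreover, after a normalization, the function
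\[
Q=\sqrt{1+|\nabla u|^2}+u^2
\]
satisfies $\Delta Q\geq \frac49Q^2-CQ^{3/2}$ on balls of radius $\ell$. This forces a universal bound on $Q$ at the center, and hence on $u-f$ and $\nabla u$ together.

The techniques are classical. Interior bounds for superlinear inequalities, independent of the boundary values, are due to Keller \cite{Ke} and Osserman \cite{Os}, and on manifolds go back to Calabi \cite{Ca}, whose treatment of the cut locus we use. Brezis \cite{Br} showed how such bounds produce entire solutions with no condition at infinity. Adding $u^2$ to a gradient term is Bernstein's device, and its combination with the Keller--Osserman argument is familiar in the theory of nonlinear equations, see, e.g., \cite{BGV}. Our contribution is the use of the cubic equation to regularize the distance, together with the choice of $Q$; we are not aware of an earlier proof along these lines.

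Section \ref{section:def} fixes the notation and states the four standard facts on which the proof relies. Section \ref{section:existence} contains the main result, Theorem \ref{thm:main}, and its consequence for cut-offs, Corollary \ref{cor:cutoff}. The interior estimate and the solvability of the equation are proved in Subsection \ref{subsection:aux}.

\section{Notation and assumptions}\label{section:def}

In what follows $(M,g)$ is a connected, complete, noncompact Riemannian manifold of dimension $d$, without boundary, and $\Delta=\operatorname{div}\nabla$. We fix $o\in M$ and write $r=\dist(o,\cdot)$. The open ball with center $p$ and radius $R$ is $B_R(p)$. An exhaustion function is a continuous function with compact sublevel sets. The curvature assumption is
\begin{equation}\label{eq:Ric}
\Ric\geq-(d-1)\frac{\kappa^2}{(1+r^2)^{\alpha/2}}\,g,\qquad \kappa\geq0,\quad \alpha\leq 2 .
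\end{equation}
We shall use the following facts.

\begin{enumerate}[(A)]
\item \emph{Smoothing of Lipschitz functions} (\cite{GW}, \cite[Theorem 1]{AFLR}). For every $\delta>0$ there is $r_\delta\in C^\infty(M)$ with $|r_\delta-r|\leq\delta$ and $|\nabla r_\delta|\leq2$. This involves no curvature assumption and gives no control on second derivatives.

\item \emph{Bochner's formula} (\cite{Pe}). For smooth $u$,
\[
\tfrac12\Delta|\nabla u|^2=|\Hess u|^2+\langle\nabla\Delta u,\nabla u\rangle+\Ric(\nabla u,\nabla u).
\]

\item \emph{Laplacian comparison} (\cite{Pe}). Let $q\neq z$ lie outside the cut locus of $z$, and let $\Ric\geq-(d-1)k^2g$, $k\geq 0$, along the minimizing geodesic from $z$ to $q$. Then $t=\dist(z,\cdot)$ is smooth near $q$, and $\Delta t\leq(d-1)(t^{-1}+k)$ at $q$.

\item \emph{Interior elliptic regularity} (\cite[Chapters 6, 8 and 9]{GT}). Let $0<\beta<1$ and $u\in H^1_{\rm loc}$. If $\Delta u\in L^\infty_{\rm loc}$, then $u\in C^{1,\beta}_{\rm loc}$. If $\Delta u\in C^{k,\beta}_{\rm loc}$, then $u\in C^{k+2,\beta}_{\rm loc}$, and local bounds on $u$ in $C^0$ and on $\Delta u$ in $C^{k,\beta}$ give local bounds on $u$ in $C^{k+2,\beta}$. These bounds serve only to extract a convergent subsequence, and do not enter our constants.
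\end{enumerate}

\section{On the existence of exhaustion functions and cut-offs.}\label{section:existence}

Given $\ell,f\in C^\infty(M)$ with $\ell>0$, we consider the equation
\begin{equation}\label{eq:cubic}
\ell^2\Delta u=(u-f)^3
\end{equation}
under the conditions
\begin{equation}\label{eq:H}
|\nabla\ell|\leq\tfrac12,\qquad \ell\,|\nabla f|\leq1,\qquad \Ric\geq-(d-1)\ell^{-2}g .
\end{equation}
Two auxiliary results are needed, both proved in Subsection \ref{subsection:aux}. By Lemma \ref{lem:existence}, equation \eqref{eq:cubic} has a smooth solution on every ball. By Theorem \ref{thm:estimate}, if \eqref{eq:H} holds on $B_{\ell(p)}(p)$, then every solution defined near the closure of that ball satisfies
\begin{equation}\label{eq:estimate}
|u-f|+\ell\,|\nabla u|+\ell^2|\Delta u|\leq C_0
\end{equation}
at $p$, where $C_0$ depends only on $d$.

For $\alpha\in[-2,2]$, and apart from the assertion on the constants, the next statement is \cite[Theorem 2.1]{BS}.

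\begin{theorem}\label{thm:main}
Assume \eqref{eq:Ric}. Then $M$ carries a smooth exhaustion function $\rf:M\to[0,\infty)$ with the following properties, where $D_1,\dots,D_4$ are positive and depend only on $d$, $\kappa$ and $\alpha$.
\begin{itemize}
\item \textbf{Case $\alpha<2$:}
\begin{enumerate}
\item[(1)] $D_1r^{1-\alpha/2}\leq\rf\leq D_2\max\{1,r^{1-\alpha/2}\}$ on $M$;
\item[(2)] $|\nabla\rf|\leq D_3r^{-\alpha/2}$ on $M\setminus\overline B_1(o)$;
\item[(3)] $|\Delta\rf|\leq D_4r^{-\alpha}$ on $M\setminus\overline B_1(o)$.
\end{enumerate}
\item \textbf{Case $\alpha=2$:}
\begin{enumerate}
\item[(1')] $D_1\max\{1+\log r,0\}\leq\rf\leq D_2\max\{1+\log r,1\}$ on $M$;
\item[(2')] $|\nabla\rf|\leq D_3r^{-1}$ on $M\setminus\overline B_1(o)$;
\item[(3')] $|\Delta\rf|\leq D_4r^{-2}$ on $M\setminus\overline B_1(o)$.
\end{enumerate}
\end{itemize}
\end{theorem}

\begin{proof}
By (A), the smooth function $\rho=r_{1/2}+\frac32$ satisfies $r+1\leq\rho\leq r+2$ and $|\nabla\rho|\leq2$. Put
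\[
\epsilon=\frac1{2+2|\alpha|+3\kappa},\qquad \ell=\epsilon\rho^{\alpha/2},\qquad
f=\begin{cases}\rho^{1-\alpha/2}&\text{if }\alpha<2,\\ 1+\log\rho&\text{if }\alpha=2.\end{cases}
\]
Since $\alpha\leq2$, $\rho\geq1$ and $1\leq\rho/\sqrt{1+r^2}\leq3$, we have
\[
|\nabla\ell|\leq\epsilon|\alpha|\leq\frac12,\qquad
\ell\,|\nabla f|\leq\epsilon(2+|\alpha|)\leq1,\qquad
\frac{\kappa^2}{(1+r^2)^{\alpha/2}}\leq\frac{9\kappa^2}{\rho^{\alpha}}\leq\frac1{\ell^2}.
\]
Thus \eqref{eq:H} holds on all of $M$.

Let $u_j$ be a smooth solution of \eqref{eq:cubic} on $B_j(o)$. If $K$ is compact and $j$ is large, then $\overline B_{\ell(p)}(p)\subset B_j(o)$ for all $p\in K$, so $u_j$ satisfies \eqref{eq:estimate} on $K$. Hence the $u_j$ are locally bounded in $C^1$, and then in every $C^k$ by \eqref{eq:cubic} and (D). A subsequence converges in $C^\infty_{\rm loc}$ to a function $u$ that satisfies \eqref{eq:estimate} on $M$.

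Define $\rf=u+C_0$. As $f\geq1$, estimate \eqref{eq:estimate} gives
\begin{equation}\label{eq:final}
f\leq\rf\leq f+2C_0\leq(1+2C_0)f,\qquad
|\nabla\rf|\leq\frac{C_0}{\epsilon\rho^{\alpha/2}},\qquad
|\Delta\rf|\leq\frac{C_0}{\epsilon^2\rho^{\alpha}} .
\end{equation}
All the stated inequalities follow, because $\max\{1,r\}\leq\rho\leq3\max\{1,r\}$. Finally, $\rf\geq f\to\infty$ as $r\to\infty$, so $\rf$ is an exhaustion function by completeness.
\end{proof}

\begin{remark}[On the scope of the construction]
By \eqref{eq:final} one may take $D_1=1$, and as $r\to\infty$ the function $\rf$ is asymptotic to $r^{1-\alpha/2}$, or to $\log r$ if $\alpha=2$. Also, the second paragraph of the proof uses nothing but \eqref{eq:H}. Therefore every pair $\ell,f$ satisfying \eqref{eq:H} on $M$, radial or not, admits $u\in C^\infty(M)$ for which \eqref{eq:estimate} holds everywhere.
\end{remark}

We turn to cut-offs. In \cite[Corollary 2.3]{BS} the following result is proved for $\gamma$ above a threshold when $\alpha\in[-2,2)$, and by a separate argument for all $\gamma>1$ when $\alpha=2$. Since the error $u-f$ in \eqref{eq:estimate} is additive, here one argument covers all $\alpha$ and $\gamma$.

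\begin{corollary}\label{cor:cutoff}
Assume \eqref{eq:Ric}, and let $\gamma>1$. Let $R\geq1$, or just $R>0$ if $\alpha=2$. Then there is a smooth function $\phi:M\to[0,1]$ such that
\begin{enumerate}[(i)]
\item $\phi=1$ on $B_R(o)$ and $\operatorname{supp}\phi\subset B_{\gamma R}(o)$;
\item $|\nabla\phi|\leq C_1R^{-1}$ and $|\Delta\phi|\leq C_2R^{-1-\alpha/2}$,
\end{enumerate}
where $C_1$ and $C_2$ depend only on $d$, $\kappa$, $\alpha$ and $\gamma$.
\end{corollary}

\begin{proof}
For the values of $R$ considered, $R^{\alpha/2}\leq R$, and there is $A=A(\alpha,\gamma)>0$ such that $(1+r^2)^{-\alpha/2}\leq A^2R^{-\alpha}$ wherever $R/2\leq r\leq(\gamma+1)R$. Put $\theta=(\gamma-1)/5$, and fix $\epsilon\in(0,\frac12]$ with $\epsilon\kappa A\leq1$ and $(2C_0+1)\epsilon\leq\theta$. Take the constant $\ell=\epsilon R^{\alpha/2}\leq \epsilon R$ and, in the notation of (A), $f=r_\ell/(2\ell)$. Then \eqref{eq:H} holds wherever $R/2\leq r\leq(\gamma+1)R$.

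Let $u$ solve \eqref{eq:cubic} on $B_{(\gamma+1)R}(o)$. Estimate \eqref{eq:estimate} applies at each point of the annulus $\{R\leq r\leq\gamma R\}$, so there $w=2\ell u/R$ satisfies
\[
\Big|w-\frac rR\Big|\leq\frac{(2C_0+1)\ell}{R}\leq\theta,\qquad
|\nabla w|\leq\frac{2C_0}R,\qquad
|\Delta w|\leq\frac{2C_0}{\epsilon R^{1+\alpha/2}} .
\]
Fix a smooth $\psi:\R\to[0,1]$ equal to $1$ on $(-\infty,1+2\theta]$ and to $0$ on $[1+3\theta,\infty)$, and set $\phi=\psi(w)$ on the annulus. There $\phi=1$ for $r\leq(1+\theta)R$ and $\phi=0$ for $r\geq(\gamma-\theta)R$. Hence $\phi$ extends by these constants to a smooth function on $M$ satisfying (i). Property (ii) follows from $\nabla\phi=\psi'(w)\nabla w$, $\Delta\phi=\psi''(w)|\nabla w|^2+\psi'(w)\Delta w$ and $R^{-2}\leq R^{-1-\alpha/2}$.
\end{proof}

\subsection{Auxiliary results.}\label{subsection:aux}

It remains to prove the two results used above. The first is the interior estimate.

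\begin{theorem}\label{thm:estimate}
Let $\ell,f\in C^\infty(M)$ with $\ell>0$, let $p\in M$, and suppose that \eqref{eq:H} holds on $B=B_{\ell(p)}(p)$. If $u$ is a smooth solution of \eqref{eq:cubic} in a neighborhood of $\overline B$, then \eqref{eq:estimate} holds at $p$, with $C_0$ depending only on $d$.
\end{theorem}

\begin{proof}
The letter $C$ denotes positive constants that depend only on $d$. The statement is unchanged if $(g,\ell)$ is replaced by $(c^2g,c\ell)$ for a constant $c>0$, or if the same constant is subtracted from $u$ and $f$. We may therefore assume that $\ell(p)=1$ and $f(p)=0$. Write $a=\ell^{-2}$. Integrating \eqref{eq:H} along minimizing geodesics from $p$, we find that $\frac12\leq\ell\leq\frac32$ on the unit ball $B$, and then that on $B$
\[
\tfrac49\leq a\leq4,\qquad|\nabla a|\leq8,\qquad|\nabla f|\leq2,\qquad|f|\leq2,\qquad\Ric\geq-4(d-1)g .
\]
Set
\[
v=u-f,\qquad P=\sqrt{1+|\nabla u|^2},\qquad Q=P+u^2 .
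\]
Then $\Delta u=av^3$, $1\leq P\leq Q$, $|u|\leq Q^{1/2}$ and $|v|\leq3Q^{1/2}$. At $p$ the left hand side of \eqref{eq:estimate} equals $|u|+|\nabla u|+|u|^3$, so it suffices to prove that $Q(p)\leq C$.

\medskip
\noindent\emph{Step 1: a differential inequality for $Q$.} We differentiate the equation and discard the first term on the right, which is nonnegative:
\[
\langle\nabla\Delta u,\nabla u\rangle
=3av^2|\nabla u|^2-3av^2\langle\nabla f,\nabla u\rangle+v^3\langle\nabla a,\nabla u\rangle
\geq-CQ^{3/2}P .
\]
Since $P\,dP=\Hess u(\nabla u,\cdot)$, we have $|\nabla P|\leq|\Hess u|$. Hence (B) gives
\[
P\Delta P=\tfrac12\Delta|\nabla u|^2-|\nabla P|^2\geq-CQ^{3/2}P-4(d-1)P^2,
\]
and so $\Delta P\geq-CQ^{3/2}$. Next, expanding the cube and using $|f|\leq2$,
\[
\Delta (u^2)=2|\nabla u|^2+2au(u-f)^3\geq2P^2+2au^4-CQ^{3/2}.
\]
Here $2P^2+2au^4\geq\frac89(P^2+u^4)\geq\frac49Q^2$. Adding the two estimates, we obtain
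\begin{equation}\label{eq:Q}
\Delta Q\geq\tfrac49Q^2-CQ^{3/2}\qquad\text{on }B .
\end{equation}

\noindent\emph{Step 2: the maximum principle.} Let $s=\dist(p,\cdot)$, and let $m$ be the maximum of $(1-s^2)^2Q$ on the compact set $\overline B$. Then $m\geq Q(p)\geq1$, so $m$ is attained at a point $q\in B$.

Following Calabi, we replace $s^2$ by a function $\sigma\geq s^2$ that is smooth near $q$ and satisfies
\begin{equation}\label{eq:sigma}
\sigma=s^2,\qquad|\nabla\sigma|\leq2,\qquad\Delta\sigma\leq8d\qquad\text{at }q .
\end{equation}
If $q=p$, take $\sigma=s^2$, for which $\Delta\sigma(p)=2d$. Otherwise let $z$ be the midpoint of a minimizing geodesic from $p$ to $q$, and take $\sigma=\big(\frac12s(q)+\dist(z,\cdot)\big)^2$. The triangle inequality gives $\sigma\geq s^2$, with equality at $q$. The geodesic from $q$ to $z$ minimizes beyond $z$, so neither of these points is in the cut locus of the other. Thus $\sigma$ is smooth near $q$, $|\nabla\sigma(q)|=2s(q)\leq 2$, and (C) with $k=2$ gives
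\[
\Delta\sigma(q)\leq2+2s(q)(d-1)\Big(\frac2{s(q)}+2\Big)\leq8d .
\]

Put $\eta=1-\sigma$. Near $q$ we have $0<\eta\leq1-s^2$, and therefore $Q\leq m\eta^{-2}$, with equality at $q$. Hence, by \eqref{eq:sigma}, at $q$
\[
\Delta Q\leq m\Delta(\eta^{-2})=m\big(2\eta^{-3}\Delta\sigma+6\eta^{-4}|\nabla\sigma|^2\big)\leq Cm\eta^{-4}.
\]
We combine this with \eqref{eq:Q}, substitute $Q(q)=m\eta(q)^{-2}$ and multiply by $\eta(q)^4$. As $\eta(q)\leq1\leq m$, the result is
\[
\tfrac49m^2\leq Cm^{3/2}\eta(q)+Cm\leq Cm^{3/2}.
\]
Therefore $Q(p)\leq m\leq C$.
\end{proof}

The second result is a standard application of the direct method, and needs no curvature assumption.

\begin{lemma}\label{lem:existence}
Let $\ell,f\in C^\infty(M)$ with $\ell>0$. Then \eqref{eq:cubic} has a smooth solution on every relatively compact open set $\Omega\subset M$.
\end{lemma}

\begin{proof}
We minimize
\[
E(w)=\int_\Omega\Big(\frac12|\nabla w|^2+\frac{(w-f)^4}{4\ell^2}\Big)\in[0,\infty]
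\]
over $H^1_0(\Omega)$; note that $E(0)<\infty$. Let $N=\sup_\Omega|f|$. Truncating $w$ at the levels $\pm N$ does not increase $E$, so there is a minimizing sequence with $|w_j|\leq N$. It is bounded in $H^1_0(\Omega)$, and by Rellich's theorem a subsequence converges weakly and almost everywhere to some $u$ with $|u|\leq N$. By weak lower semicontinuity of the Dirichlet integral and dominated convergence, $u$ is a minimizer. Differentiating $E(u+t\varphi)$ at $t=0$, for $\varphi\in C_c^\infty(\Omega)$, shows that $\Delta u=\ell^{-2}(u-f)^3$ weakly. The right hand side is bounded, so repeated use of (D) gives $u\in C^\infty(\Omega)$.
\end{proof}

\end{document}
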